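\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{specu}[thm]{Speculation}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\bfa}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\lest}{\leqslant}
\newcommand{\gest}{\geqslant}
\newcommand{\WF}{{\rm WF}}
\newcommand{\AZ}{{\rm AZ}}
\newcommand{\AV}{{\rm AV}}
\newcommand{\Spr}{{\rm Spr}}
\newcommand{\Sat}{{\rm Sat}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Irr}{{\rm Irr}}

\begin{document}
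\title[Two-sided cells and wavefront sets]{Two-sided cells and wavefront sets of Iwahori-spherical genuine representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Liu, Lo and Shahidi conjectured an upper bound for the wavefront sets of genuine representations of covering groups, and that it is attained in tempered packets. For tame covers and large residual characteristic, we prove the bound for all Iwahori-spherical representations, by using two-sided cells to reduce to the real Satake parameters treated by Gao and Wang. We also show that it is attained for all unramified tempered parameters, apart from those built from three orbits in $E_7$ and $E_8$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a $p$-adic field $F$, with simple roots $\Delta$ and Weyl group $W$. Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of $G$, associated with a quadratic form $Q$. Near the identity, the character of an irreducible genuine representation $\Pi$ is a linear combination of Fourier transforms of nilpotent orbital integrals. The maximal geometric orbits occurring in it form the wavefront set $\WF(\Pi)$. We view them as orbits in the complex Lie algebra $\mathfrak g$ of the same type.

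For $n=1$, Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS} conjectured a bound for $\WF(\Pi)$ in terms of the parameter of the Aubert--Zelevinsky dual $\AZ(\Pi)$; see \cite{CMBO, AC} for known cases. For $n>1$ the bound has to change, as one sees already from the theta representations \cite{GT, KOW}. Put $n_\alpha:=n/\gcd(n,Q(\alpha^\vee))$. For a weight $\lambda$, let $\AV(\lambda)$ be the dense orbit in the associated variety of the maximal ideal of $U(\mathfrak g)$ with infinitesimal character $\lambda$. If $\OO^\vee$ is a nilpotent orbit of the dual group $\wt G^\vee$ with weighted Dynkin diagram $(c_\alpha)$, its covering Barbasch--Vogan dual \cite[Definition 2.1]{GLLS} is
\begin{equation}\label{E:d}
d^{(n)}(\OO^\vee):=\AV\Big(\sum_{\alpha\in\Delta}\frac{c_\alpha}{2n_\alpha}\,\omega_\alpha\Big),
\end{equation}
where the $\omega_\alpha$ are the fundamental weights. Write $\OO^\vee(\phi)$ for the orbit attached to a parameter $\phi$.

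\begin{conj}[{Gao--Liu--Lo--Shahidi \cite[Conjecture 1.2]{GLLS}}]\label{C:main}\leavevmode
\begin{enumerate}
\item[(i)] If $\pi$ has parameter $\phi$, then every orbit in $\WF(\AZ(\pi))$ is $\lest d^{(n)}(\OO^\vee(\phi))$.
\item[(ii)] If $\phi$ is tempered and its packet is non-empty, then some $\pi$ in the packet satisfies $\WF(\AZ(\pi))=\{d^{(n)}(\OO^\vee(\phi))\}$.
\end{enumerate}
\end{conj}

For covers of general linear groups see \cite{GLLS, GWZ}. For other groups $\phi$ is in general hypothetical, but for Iwahori-spherical $\pi$ it is given by the Kazhdan--Lusztig classification. The closest work to ours is that of Gao and Wang \cite{GW}. They prove (i) for Iwahori-spherical representations with \emph{positive real} Satake parameter. They obtain equality in type $A$, for some representations of exceptional groups, and for some constituents of regular principal series. This leaves the following question:
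\begin{enumerate}
\item[$\bullet$] (Q0) Does Conjecture \ref{C:main} hold for all Iwahori-spherical representations and all unramified tempered parameters?
\end{enumerate}

Our approach comes from the work of Gao and Qiu \cite{GQ} on Whittaker dimensions. They control an invariant of a genuine representation by locating the two-sided cells that occur in its Weyl group representation. A descent set $S$ confines these cells to one side of the cell of the longest element $w_S$, the $\bfa$-function detects when two comparable cells coincide, and the order on cells is read off from nilpotent orbits. We apply this to the finite parabolic subgroups of the affine Weyl group of $\wt G$.

\subsection{Main result}
The standing assumptions on $\wt G$ are listed in \S\ref{SS:cov}; in particular $p\nmid n$ and $p$ is large.

\begin{thm}[Theorem \ref{T:up}]
Conjecture \ref{C:main} (i) holds for every Iwahori-spherical genuine representation of $\wt G$, with no condition on its Satake parameter.
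\end{thm}

\begin{thm}[Theorems \ref{T:even} and \ref{T:temp}]
Let $\phi$ be an unramified parameter. In each of the following cases there is an Iwahori-spherical $\pi$ with parameter $\phi$ and $\WF(\AZ(\pi))=\{d^{(n)}(\OO^\vee(\phi))\}$:
\begin{enumerate}
\item[--] the orbit $\OO^\vee(\phi)$ is even;
\item[--] $\phi$ is tempered, with positive real Satake parameter;
\item[--] $\phi$ is tempered, and its discrete support involves neither the orbit $A_4+A_1$ of $E_7$ nor the orbits $D_7(a_2)$, $E_6(a_1)+A_1$ of $E_8$.
\end{enumerate}
\end{thm}

Thus (Q0) has a positive answer for all classical groups and for $G_2$, $F_4$ and $E_6$. For $E_7$ and $E_8$ we prove (i) in full, but (ii) remains open in the three cases just named. We prove nothing about representations without Iwahori-fixed vectors.

The upper bound uses the theorem of Gao and Wang as an input, stated below as Theorem \ref{T:GW}. The lower bounds do not use it. The passage from wavefront sets to parahoric restrictions in \S\ref{S:WF} follows Barbasch--Moy \cite{BM}, Okada \cite{Oka} and Karasiewicz--Okada--Wang \cite{KOW}; see also \cite{CMBO, GW}.

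Throughout, $\eps$ denotes the sign character of a Weyl group, and $W(S)$ is the parabolic subgroup generated by $S\subseteq\Delta$. Cells are normalized so that the longest element lies in the lowest cell and affords $\eps$. The Springer correspondence $\Spr$ sends the trivial character to the regular orbit.

\section{Two-sided cells occurring in a Hecke module}\label{S:cells}

\subsection{Two orbits attached to a cell}
Let $(X,\Phi,Y,\Phi^\vee)$ be the root datum of $G$, and let $B_Q$ be the bilinear form of $Q$. The group $\wt G^\vee$ has roots $n_\alpha\alpha^\vee$ and character lattice
$$Y_{Q,n}:=\{y\in Y:\ B_Q(y,Y)\subseteq n\Z\}.$$
The group $W\ltimes Y_{Q,n}$ acts on $\mathscr A:=Y\otimes\R$. A \emph{wall} is a hyperplane $\alpha=k$ with $\alpha\in\Phi$ and $k\in\Z$. We call it \emph{reflecting} if $n_\alpha\mid k$. The walls cut $\mathscr A$ into \emph{alcoves}, and the reflecting walls cut it into \emph{big alcoves}. Let $C_0\subseteq\DD_0$ be the dominant alcove and the dominant big alcove at the origin. The reflections in the walls of $\DD_0$ are the simple reflections of an affine Weyl group $W_a\subseteq W\ltimes Y_{Q,n}$.

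For $x\in\mathscr A$ put
$$\Phi_x:=\{\alpha:\ \alpha(x)\in\Z\},\qquad \Phi_{x,n}:=\{\alpha:\ \alpha(x)\in n_\alpha\Z\},$$
with Weyl groups $W_x\supseteq W_{x,n}$. Taking linear parts identifies the stabilizer of $x$ in $W_a$ with $W_{x,n}$. For $x\in\overline{\DD_0}$ this stabilizer is a standard parabolic subgroup of $W_a$.

For $E\in\Irr(W_{x,n})$, let $E^\sharp$ be the special representation in the two-sided cell of $E$, and put $E^\dagger:=(E\otimes\eps)^\sharp$. Let $\mathfrak g_x\subseteq\mathfrak g$ be the reductive subalgebra with roots $\Phi_x$, and let $\Sat$ send an orbit of $\mathfrak g_x$ to the orbit of $\mathfrak g$ containing it. Using truncated induction, define
\begin{equation}\label{E:orbs}
\OO^\vee(x,E):=\Spr_{\wt G^\vee}\big(j_{W_{x,n}}^W E^\sharp\big),\qquad
\OO(x,E):=\Sat\circ\Spr_{\mathfrak g_x}\big(j_{W_{x,n}}^{W_x}E^\dagger\big).
\end{equation}
In both formulas $W_{x,n}$ is the Weyl group of a semisimple centralizer in the relevant dual group. Hence both induced representations are Springer representations for trivial local systems \cite[13.3]{Lus84}. For $e\in\OO^\vee(x,E)$, the Springer fibre $\BB_e$ satisfies
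\begin{equation}\label{E:dim}
\dim\BB_e=\bfa(E).
\end{equation}
Both orbits depend only on the two-sided cell of $E$.

\subsection{Cells of Hecke modules}
Let $q$ be the order of the residue field of $F$. Let $\HH$ be the affine Hecke algebra of $W\ltimes Y_{Q,n}$, with $(T_s-q)(T_s+1)=0$. Let $\tau$ be a finite-dimensional $\HH$-module and $x\in\overline{\DD_0}$. Restricting $\tau$ to the Hecke algebra of $W_{x,n}$ and letting $q\to1$ gives a representation $\tau_x$ of $W_{x,n}$. In particular $\tau_0$ is a representation of $W$.

An \emph{unramified parameter} is a conjugacy class of pairs $\phi=(\sigma,e)$, where $\sigma\in\wt G^\vee$ is semisimple, $e$ is nilpotent and ${\rm Ad}(\sigma)e=qe$. Let $s$ be the compact part of $\sigma$, and let $H:=Z(s)^\circ$. Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in ${\rm Lie}(H)$. We call $\phi$ \emph{positive real} if $s=1$, and \emph{tempered} if $\sigma=s\,q^{h/2}$ for a suitable triple.

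We twist the classification of Kazhdan--Lusztig \cite{KL} and Reeder \cite{Ree02} by the involution $T_s\mapsto -qT_s^{-1}$, so that the character $T_s\mapsto q$ corresponds to regular $e$. We use the following three facts.
\begin{enumerate}
\item[(K1)] Every simple $\tau$ is attached to a unique $(\sigma,e)$; write $\OO^\vee(\tau)$ for the orbit of $e$. Every $(\sigma,e)$ has a standard module $M(\sigma,e)$. Its composition factors are attached to pairs $(\sigma,e')$ with $e\in\overline{Z(\sigma)e'}$. If $(\sigma,e)$ is tempered, they are all attached to $(\sigma,e)$.
\item[(K2)] One has $M(\sigma,e)_0\simeq\Ind_{W(H)}^W H^*(\BB_e^H)$, where $\BB_e^H$ is the Springer fibre of $H$. If $s=1$, then $M(\sigma,e)_x$ is the restriction of $H^*(\BB_e)$ to $W_{x,n}$, for every $x\in\overline{\DD_0}$. See \cite{Kat83, Ree01}.
\item[(K3)] There is a bijection $\mathbf c\mapsto\OO^\vee_{\mathbf c}$ from the two-sided cells of $W_a$ to the nilpotent orbits of $\wt G^\vee$, with $\bfa(\mathbf c)=\dim\BB_e$ for $e\in\OO^\vee_{\mathbf c}$. If the Kazhdan--Lusztig basis element $C_w$ acts nontrivially on a simple $\tau$ and $w\in\mathbf c$, then $\OO^\vee(\tau)\lest\OO^\vee_{\mathbf c}$.
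\end{enumerate}
Fact (K3) combines Lusztig's bijection \cite[Theorems 4.2, 4.8]{Lus89} with Bezrukavnikov's theorem that it preserves order \cite[Theorem 4]{Bez}. Since it involves only $w\in W_a$, it is insensitive to isogenies \cite{Ree02}.

\begin{prop}\label{P:cell}
Let $x\in\overline{\DD_0}$ and $E\in\Irr(W_{x,n})$.
\begin{enumerate}
\item[(i)] There is a simple $\tau'$ with positive real parameter such that $\OO^\vee(\tau')=\OO^\vee(x,E)$ and $E^\sharp\subseteq\tau'_x$.
\item[(ii)] The two-sided cell $\mathbf c$ of $W_a$ containing the cell of $E$ satisfies $\OO^\vee_{\mathbf c}=\OO^\vee(x,E)$.
\item[(iii)] If $\tau$ is simple and $E\subseteq\tau_x$, then $\OO^\vee(\tau)\lest\OO^\vee(x,E)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $e\in\OO^\vee(x,E)$. The top degree of $H^*(\BB_e)$ contains $j_{W_{x,n}}^WE^\sharp$, whose restriction contains $E^\sharp$. By (K2) we get $E^\sharp\subseteq M(q^{h/2},e)_x$. By (K1), a suitable composition factor $\tau'$ satisfies (i).

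If a simple $\tau$ contains at $x$ some member of the cell of $E$, then some $C_w$ with $w$ in that cell acts nontrivially on $\tau$. Hence (K3) gives
\begin{equation}\label{E:bd}
\OO^\vee(\tau)\lest\OO^\vee_{\mathbf c}.
\end{equation}
For $\tau=\tau'$ this reads $\OO^\vee(x,E)\lest\OO^\vee_{\mathbf c}$. The $\bfa$-function of $W_a$ restricts to that of $W_{x,n}$, so the two orbits have the same dimension by \eqref{E:dim} and (K3). They therefore coincide. This proves (ii), which is known from \cite{Lus89}. Now (iii) is \eqref{E:bd}.
\end{proof}

\subsection{The descent set of an even orbit}
We say that $\tau$ \emph{has descent $S$} if the restriction of $\tau_0$ to $W(S)$ contains $\eps$. Equivalently, there is a non-zero $v\in\tau$ with $T_{s_\alpha}v=-v$ for all $\alpha\in S$.

\begin{prop}\label{P:even}
Let $(\sigma,e)$ be an unramified parameter with $e$ even. Let $S\subseteq\Delta$ be the set of nodes of weight $0$ in the weighted Dynkin diagram of $e$. Then some simple module attached to $(\sigma,e)$ has descent $S$.
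\end{prop}
\begin{proof}
After conjugation, $s$ lies in the maximal torus and $h$ is a dominant element of its Lie algebra. Then $W(S)$ is the stabilizer of $h$ in $W$, and $W':=W(H)\cap W(S)$ is the Weyl group of the Levi subgroup $Z_H(h)$.

Since $e$ is even in $H$, its $H$-orbit is induced from the zero orbit of $Z_H(h)$. Its Springer representation is thus $j_{W'}^{W(H)}\eps$ by \cite{LS}. In particular $H^*(\BB_e^H)$ contains the sign character of $W'$. By (K2) and the Mackey formula, $M(\sigma,e)$ has descent $S$. So does one of its composition factors $\tau$, attached to $(\sigma,e')$ say.

The element $C_{w_S}$ acts nontrivially on $\tau$. The cell of $w_S$ in $W$ has special representation $j_{W(S)}^W\eps$, which corresponds to the orbit $\OO^\vee$ of $e$, because $e$ is even in $\wt G^\vee$. By (K3) and Proposition \ref{P:cell} (ii) we get $e'\in\overline{\OO^\vee}$. As also $e\in\overline{Z(\sigma)e'}$, we have $e'\in\OO^\vee$.

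Let $V$ be the $q$-eigenspace of ${\rm Ad}(\sigma)$. For $u\in V\cap\OO^\vee$ one has $[{\rm Lie}\,Z(\sigma),u]=[{\rm Lie}\,\wt G^\vee,u]\cap V$. So every $Z(\sigma)$-orbit in $V\cap\OO^\vee$ is open there, and hence also closed. It follows that $e\in Z(\sigma)e'$.
\end{proof}

\subsection{A lower bound from a descent set}
For $S\subseteq\Delta$, put
$$\lambda_S:=\sum_{\alpha\in\Delta-S}\omega_\alpha/n_\alpha.$$
We first realize the integral roots of $\lambda_S$ at a point of $\mathscr A$.

\begin{lm}\label{L:z}
There is $z\in\mathscr A$ with $\alpha(z)=0$ for all $\alpha\in S$, such that
$$\Phi_z=\Phi,\qquad \Phi_{z,n}=\{\alpha\in\Phi:\ \langle\lambda_S,\alpha^\vee\rangle\in\Z\}.$$
\end{lm}
\begin{proof}
We may assume that $\Phi$ is irreducible. Let $r_\alpha$ be the squared length of $\alpha^\vee$, normalized to be $1$ on short coroots, and let $\ell\in\{1,2,3\}$ be its maximum. If $m$ is the value of $n_\alpha$ on short coroots, then $n_\alpha r_\alpha={\rm lcm}(m,r_\alpha)$ for every $\alpha$.

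The numbers $m_\alpha:=\langle\lambda_S,n_\alpha\alpha^\vee\rangle$ are integers, since the $n_\alpha\alpha^\vee$ with $\alpha\in\Delta$ are the simple roots of $\wt G^\vee$. The map $\alpha\mapsto\alpha^\vee/r_\alpha$ is linear. So there is $z$ with
$$\alpha(z)={\rm lcm}(m,\ell)\cdot\langle\lambda_S,\alpha^\vee/r_\alpha\rangle=k_\alpha m_\alpha,\qquad k_\alpha:=\frac{{\rm lcm}(m,\ell)}{{\rm lcm}(m,r_\alpha)}.$$
Either $k_\alpha=1$, or $k_\alpha=\ell$ is a prime not dividing $m$. In both cases $k_\alpha$ is an integer prime to $n_\alpha$. Hence $\alpha(z)\in\Z$, and $n_\alpha\mid\alpha(z)$ if and only if $n_\alpha\mid m_\alpha$. Finally $m_\alpha=0$ for $\alpha\in S$.
\end{proof}

We need the classification of primitive ideals \cite{BV, Jan, Jos} in the following form. Let $\lambda$ be dominant, with integral Weyl group $W_\lambda$ and set of singular simple roots $S$. The primitive ideals with infinitesimal character $\lambda$ correspond to the left cells of $W_\lambda$ whose right descent set is disjoint from $S$. If $E_0$ is the special representation of such a cell, the associated variety of the ideal is the closure of $\Spr_{\mathfrak g}(j_{W_\lambda}^WE_0)$. All these ideals lie in the maximal one, so
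\begin{equation}\label{E:prim}
\Spr_{\mathfrak g}(j_{W_\lambda}^WE_0)\gest\AV(\lambda).
\end{equation}

\begin{prop}\label{P:low}
If $\tau$ has descent $S$, then there are $x\in\overline{\DD_0}$ and an irreducible $E\subseteq\tau_x$ with $\OO(x,E)\gest\AV(\lambda_S)$.
\end{prop}
\begin{proof}
Take $z$ as in Lemma \ref{L:z}, and let $\DD$ be the big alcove containing the alcove $z+C_0$. Choose $g\in W_a$ with $g\DD=\DD_0$, and put $x:=gz$.

Let $\alpha\in S$. The reflecting wall $\alpha=0$ is a wall of $\DD$ through $z$, and it does not separate $\DD$ from $\DD_0$. Therefore $s'_\alpha:=gs_\alpha g^{-1}$ is a simple reflection fixing $x$, and $l(gs_\alpha)=l(g)+1$. This gives
$$T_gT_{s_\alpha}=T_{s'_\alpha}T_g.$$
As $T_g$ is invertible, some irreducible $E\subseteq\tau_x$ contains the sign character of $gW(S)g^{-1}$.

Transport $E$ by $g$ to $W_{z,n}$, which is the integral Weyl group $W_\lambda$ of $\lambda:=\lambda_S$. Then $E\otimes\eps$ occurs in $\Ind_{W(S)}^{W_\lambda}\mathbf 1$. This induced representation is the sum of the cell representations whose descent set is disjoint from $S$; see \cite[\S 2.3]{GQ}. So \eqref{E:prim} applies to $E_0=E^\dagger$. Since $\Phi_x=\Phi$, its left side is $\OO(x,E)$.
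\end{proof}

\section{The wavefront set of an Iwahori-spherical representation}\label{S:WF}

\subsection{Covers}\label{SS:cov}
We assume that $\mu_n\subseteq F^\times$ and $p\nmid n$, and that $p$ is large enough for the results of \cite{KOW, Lus92} recalled below. We assume that $\wt G$ splits over $K=G(O_F)$ and fix a splitting. As in \cite{GLLS}, we fix a distinguished genuine character of the centre of $\wt T$, which we take to be unramified. These data exist if $G$ is simply connected \cite{GG}, and they are inherited by Levi subgroups.

Let $I\subseteq K$ be the Iwahori subgroup of $C_0$. The genuine Iwahori--Hecke algebra of $\wt G$ is isomorphic to $\HH$, compatibly with parabolic induction \cite{Sav, McN, GG, GGK}. Under this isomorphism $T_w$ is supported on the double coset of $w$, whenever $w\in W$ or $w$ is a dominant translation. By \cite{Kat93}, the involution $\AZ$ corresponds to $T_s\mapsto-qT_s^{-1}$. Thus $\pi$ has parameter $\phi$ exactly when $\AZ(\pi)^I$ is attached to $\phi$ in the sense of (K1).

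Put $T_0:=T(O_F)$, viewed in $\wt G$ through the splitting of $K$. Let $\theta$ be the genuine character of $\wt{T_0}$ that is trivial on $T_0$. It is fixed by $W\ltimes Y_{Q,n}$. Pro-$p$ subgroups lift uniquely to $\wt G$. For an alcove $C$ with pro-$p$ Iwahori subgroup $I_C^+$, let $\mathbf e_C$ be the idempotent that averages over $T_0I_C^+$. Then
$$\dot w\,\mathbf e_C\,\dot w^{-1}=\mathbf e_{wC}\qquad\text{for } w\in W\ltimes Y_{Q,n}.$$

By the Steinberg relations, the restriction of $\theta$ to the coroot of the affine root $\alpha+k$ is $t\mapsto(t,\varpi)_n^{\pm kQ(\alpha^\vee)}$. Consequently
\begin{equation}\label{E:theta}
\theta\text{ is trivial on the coroot of }\alpha+k\iff n_\alpha\mid k.
\end{equation}

The next lemma is the covering version of a standard computation \cite{Mor}. We write $a\propto b$ if $a$ is a non-zero scalar multiple of $b$.

\begin{lm}\label{L:gal}
If no reflecting wall separates the alcove $C'$ from both $C$ and $C''$, then $\mathbf e_C\mathbf e_{C'}\mathbf e_{C''}\propto\mathbf e_C\mathbf e_{C''}$.
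\end{lm}
\begin{proof}
Let $B,B'$ be adjacent alcoves, and let $a$ be the affine root of their common wall that is positive on $B$. Then $I_B^+=U_a\cdot(I_B^+\cap I_{B'}^+)$. If the wall does not separate $C$ from $B$, then $U_a\subseteq I_C^+$, and so
\begin{equation}\label{E:g1}
\mathbf e_C\mathbf e_B\mathbf e_{B'}=\mathbf e_C\mathbf e_{B'}.
\end{equation}
If the wall is not reflecting, then $\mathbf e_{B'}\mathbf e_B\mathbf e_{B'}=q^{-1}\mathbf e_{B'}$. Indeed, in the rank one finite group of the wall, the big Bruhat cell contributes a sum of $\theta$ over the coroot, which vanishes by \eqref{E:theta}. If such a wall separates $C$ from $B$, then \eqref{E:g1} with $B$ and $B'$ exchanged gives
\begin{equation}\label{E:g2}
\mathbf e_C\mathbf e_B\mathbf e_{B'}=\mathbf e_C\mathbf e_{B'}\mathbf e_B\mathbf e_{B'}=q^{-1}\mathbf e_C\mathbf e_{B'}.
\end{equation}
Now join minimal galleries from $C$ to $C'$ and from $C'$ to $C''$. By \eqref{E:g1}, the product of the idempotents along the resulting gallery is $\mathbf e_C\mathbf e_{C'}\mathbf e_{C''}$. The gallery crosses no reflecting wall twice, so \eqref{E:g1} or \eqref{E:g2} applies at each step. The product is therefore $\propto\mathbf e_C\mathbf e_{C''}$.
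\end{proof}

In particular, the elements $f_w:=\mathbf e_{C_0}\dot w\,\mathbf e_{C_0}$ satisfy $f_wf_{w'}\propto f_{ww'}$ when the lengths of $w,w'\in W_a$ add. For every simple reflection $s\notin W$ there are a dominant translation $t$ and $w\in W$ with $t=sw$ and $l(t)=1+l(w)$. Thus $T_s=T_tT_w^{-1}$, and
\begin{equation}\label{E:supp}
T_s\propto f_s\quad\text{for every simple reflection $s$ of $W_a$.}
\end{equation}

\subsection{Parahoric restriction}
Let $G_x\supseteq G_x^+$ be the parahoric subgroup at $x$ and its pro-$p$ radical. Genuine representations of $\wt{G_x}/G_x^+$ are representations of a finite reductive group $\mathsf G_x$ with root system $\Phi_x$ \cite[\S 12]{BD}. An irreducible $\rho$ of $\mathsf G_x$ has a Kawanaka wavefront set $\WF(\rho)$, which we view as an orbit of $\mathfrak g_x$. We use two known results.
\begin{enumerate}
\item[(W1)] \cite{BM, Oka, KOW} If $\Pi$ has depth zero, then $\WF(\Pi)$ is the set of maximal elements among the orbits $\Sat(\WF(\rho))$, where $x\in\mathscr A$ and $\rho\subseteq\Pi^{G_x^+}$.
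\item[(W2)] \cite{HL, Lus92, Tay} Let $\theta$ be a character of a split maximal torus of a finite reductive group with Weyl group $W_1$. Let $W_2$ be generated by the reflections whose coroots are killed by $\theta$. The Hecke algebra of the principal series of $\theta$ contains that of $W_2$, with each generator $T_s$ supported on the double coset of $s$. If the Hecke module of an irreducible $\rho$ in this series contains $E\in\Irr(W_2)$, then $\WF(\rho)=\Spr(j_{W_2}^{W_1}E^\dagger)$.
\end{enumerate}

\begin{prop}\label{P:WF}
Let $\Pi$ be irreducible and Iwahori-spherical, and put $\tau:=\Pi^I$. Then $\WF(\Pi)$ is the set of maximal elements of
$$\{\OO(x,E):\ x\in\overline{\DD_0},\ E\subseteq\tau_x\text{ irreducible}\}.$$
\end{prop}
\begin{proof}
Embed $\Pi$ in a principal series induced from an irreducible genuine representation of $\wt T$ with a $T_0$-fixed vector. The characters of $\wt{T_0}$ in the inducing representation are $\wt T$-conjugates of $\theta$. The double cosets of a Borel subgroup and $G_x$ are represented in the normalizer of $T$, and $W$ fixes $\theta$. So by the Mackey formula every irreducible $\rho\subseteq\Pi^{G_x^+}$ lies in the principal series of a $\wt T$-conjugate of $\theta$.

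Conjugation does not change $\Sat(\WF(\rho))$. Conjugating first by $\wt T$ and then by $W_a$, we see that in (W1) it suffices to take $x\in\overline{\DD_0}$ and $\rho$ in the principal series of $\theta$.

Fix such an $x$, and an alcove $C\subseteq\DD_0$ with $x\in\overline C$. The representations $\rho$ in question correspond to the simple constituents of $\mathbf e_C\Pi$ over the finite Hecke algebra in (W2). By \eqref{E:theta}, we have $W_1=W_x$ and $W_2=W_{x,n}$.

No reflecting wall separates $C$ from $C_0$. By Lemma \ref{L:gal}, the map $u:=\mathbf e_C\mathbf e_{C_0}:\tau\to\mathbf e_C\Pi$ is then bijective, with $u^{-1}\propto\mathbf e_{C_0}\mathbf e_C$. For a simple reflection $s$ fixing $x$, the same lemma and \eqref{E:supp} give
$$uT_su^{-1}\propto\mathbf e_C\mathbf e_{C_0}\mathbf e_{sC_0}\mathbf e_{sC}\,\dot s\propto\mathbf e_C\,\dot s\,\mathbf e_C.$$
These are identities in the Hecke algebra of $\wt G$. Only one multiple of $\mathbf e_C\dot s\mathbf e_C$ satisfies $(T-q)(T+1)=0$, because $q\neq1$. So $uT_su^{-1}$ is the generator in (W2), and $\mathbf e_C\Pi$ affords the representation $\tau_x$ of $W_{x,n}$. The assertion now follows from (W2) and \eqref{E:orbs}.
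\end{proof}

\section{The upper bound and its sharpness}

We recall from \cite[Theorem 1.1]{GLLS} that $d^{(n)}$ reverses order. Moreover, for a Levi subgroup $L$ and an orbit $\OO_L^\vee$ of $\wt L^\vee$ contained in the orbit $\OO^\vee$ of $\wt G^\vee$, one has
\begin{equation}\label{E:ind}
d^{(n)}(\OO^\vee)=\Ind_L^G\,d_L^{(n)}(\OO_L^\vee).
\end{equation}

\subsection{The upper bound}
By a \emph{model cover} we mean one of the covers used in \cite{GLLS}. These are the covers of type $A$ with $n_\alpha=n$, the covers of orthogonal groups with $Q=2$ on short coroots, and the covers of symplectic and exceptional groups with $Q=1$ on short coroots.

\begin{thm}[Gao--Wang \cite{GW}]\label{T:GW}
Let $\wt G$ be a model cover, with $p$ large. If $\pi$ is Iwahori-spherical with positive real parameter $\phi$, then every orbit in $\WF(\AZ(\pi))$ is $\lest d^{(n)}(\OO^\vee(\phi))$.
\end{thm}

We extract from it an inequality that no longer involves representations of $\wt G$.

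\begin{prop}\label{P:ineq}
For every $\wt G$, every $x\in\overline{\DD_0}$ and every $E\in\Irr(W_{x,n})$, one has
$$\OO(x,E)\lest d^{(n)}(\OO^\vee(x,E)).$$
\end{prop}
\begin{proof}
Both sides depend only on $\Phi$, the function $\alpha\mapsto n_\alpha$, the values $\alpha(x)$ and $E$. Both are compatible with products of root systems, so we may assume that $\Phi$ is irreducible. The function $n_\alpha$ is then determined by its value $m$ on short coroots. It is realized by a model cover of degree $m$, or of degree $2m$ for orthogonal groups, over a field with $p$ as large as we wish. So we may assume that Theorem \ref{T:GW} applies to $\wt G$.

Let $\tau'$ be as in Proposition \ref{P:cell} (i), and let $\Pi'$ be the irreducible representation with $(\Pi')^I=\tau'$. By Proposition \ref{P:WF}, the orbit $\OO(x,E)=\OO(x,E^\sharp)$ lies below an element of $\WF(\Pi')$. The parameter of $\AZ(\Pi')$ is positive real, with orbit $\OO^\vee(x,E)$. Theorem \ref{T:GW} gives the result.
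\end{proof}

\begin{thm}\label{T:up}
If $\pi$ is Iwahori-spherical with parameter $\phi$, then every orbit in $\WF(\AZ(\pi))$ is $\lest d^{(n)}(\OO^\vee(\phi))$.
\end{thm}
\begin{proof}
Put $\tau:=\AZ(\pi)^I$. By Proposition \ref{P:WF}, an orbit in $\WF(\AZ(\pi))$ has the form $\OO(x,E)$ with $E\subseteq\tau_x$. Proposition \ref{P:cell} (iii) gives $\OO^\vee(\phi)\lest\OO^\vee(x,E)$. As $d^{(n)}$ reverses order, Proposition \ref{P:ineq} yields
$$\OO(x,E)\lest d^{(n)}(\OO^\vee(x,E))\lest d^{(n)}(\OO^\vee(\phi)).\qedhere$$
\end{proof}

\subsection{Even orbits}

\begin{thm}\label{T:even}
Let $\phi$ be an unramified parameter such that $\OO^\vee(\phi)$ is even. Then some Iwahori-spherical $\pi$ with parameter $\phi$ satisfies $\WF(\AZ(\pi))=\{d^{(n)}(\OO^\vee(\phi))\}$.
\end{thm}
\begin{proof}
Take $S$ and a simple module $\tau$ with descent $S$ as in Proposition \ref{P:even}. Define $\pi$ by $\AZ(\pi)^I=\tau$. Since $c_\alpha=2$ for $\alpha\notin S$, formula \eqref{E:d} reads $d^{(n)}(\OO^\vee(\phi))=\AV(\lambda_S)$. By Propositions \ref{P:low} and \ref{P:WF}, some orbit in $\WF(\AZ(\pi))$ is $\gest\AV(\lambda_S)$. By Theorem \ref{T:up}, all of them are $\lest\AV(\lambda_S)$.
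\end{proof}

\begin{eg}
Let $\wt G$ be the threefold model cover of ${\rm Sp}_8$, so that $\wt G^\vee={\rm SO}_9$. Take $s={\rm diag}(1^5,(-1)^4)$, and let $e$ be regular in $H={\rm SO}_5\times{\rm SO}_4$. The tempered parameter $(sq^{h/2},e)$ is discrete and not positive real. Its orbit is $(5,3,1)$, and we find
$$S=\{\alpha_2,\alpha_4\},\qquad\lambda_S=\tfrac13(2,1,1,0).$$
The integral roots of $\lambda_S$ form a system of type $A_2\times A_1$, and $\AV(\lambda_S)$ is the orbit $(6,2)$. So $\wt G$ has a discrete series with this parameter whose Aubert--Zelevinsky dual has wavefront set $\{(6,2)\}$.
\end{eg}

\subsection{Tempered parameters}
Let $\phi=(sq^{h/2},e)$ be tempered. Let $A$ be a maximal torus in the centralizer of $s$ and the triple $(e,h,f)$. Then $Z(A)=\wt L^\vee$ for a Levi subgroup $L$ of $G$, and $\phi$ is a discrete parameter $\phi_L$ of $\wt L$. We call $\phi_L$ the \emph{discrete support} of $\phi$. Discreteness means that $Z_{\wt L^\vee}(s)^\circ$ has the same semisimple rank as $\wt L^\vee$, and that $e$ is distinguished in it.

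\begin{lm}\label{L:disc}
The element $e$ is even in $\wt L^\vee$ if $s=1$. For arbitrary $s$ it is even in $\wt L^\vee$, unless a simple factor of $\wt L^\vee$ carries the orbit $A_4+A_1$ of $E_7$, or one of the orbits $D_7(a_2)$, $E_6(a_1)+A_1$ of $E_8$.
\end{lm}
\begin{proof}
Distinguished orbits are even, which settles the case $s=1$. In general we argue factor by factor.

In type $A$, the element $s$ is central and $e$ is regular. In type $C$, the connected centralizer of $s$ is a product of at most two symplectic groups, so all Jordan blocks of $e$ have even size. In types $B$ and $D$ it is a product of at most two orthogonal groups, so all Jordan blocks have odd size. In each case $e$ is even.

In exceptional types, the orbit of $e$ is quasi-distinguished in the sense of Reeder \cite{Ree01}. Those which are not distinguished are listed in Table \ref{T:qd}, and their parity is read from the weighted Dynkin diagrams in \cite[\S 13.1]{Car}.
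\end{proof}

\begin{table}[ht]
\caption{Quasi-distinguished orbits that are not distinguished}\label{T:qd}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $G_2$, $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline\hline
even & -- & $D_4(a_1)$ & $E_6(a_1)$ & $D_5+A_2$, $D_7(a_1)$\\
\hline
not even & -- & -- & $A_4+A_1$ & $D_7(a_2)$, $E_6(a_1)+A_1$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{T:temp}
Let $\phi$ be an unramified tempered parameter. Assume that $\phi$ is positive real, or that its discrete support involves none of the three orbits in Lemma \ref{L:disc}. Then some Iwahori-spherical $\pi$ with parameter $\phi$ satisfies $\WF(\AZ(\pi))=\{d^{(n)}(\OO^\vee(\phi))\}$.
\end{thm}
\begin{proof}
By Lemma \ref{L:disc} and Theorem \ref{T:even} for $\wt L$, there is $\pi_L$ with parameter $\phi_L$ and
$$\WF(\AZ(\pi_L))=\{d_L^{(n)}(\OO^\vee(\phi_L))\}.$$
The standard module of $\phi_L$ induces to that of $\phi$ \cite[Theorem 6.2]{KL}. By (K1), every constituent of the parabolically induced representation $\Ind(\pi_L)$ has parameter $\phi$.

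In the Grothendieck group one has $\AZ(\Ind(\pi_L))=\Ind(\AZ(\pi_L))$. The wavefront set of a parabolically induced representation is obtained by inducing orbits; see \cite[II.1.3]{MW}, and \cite{Pat, GLLS} for covers. By \eqref{E:ind}, the orbit $d^{(n)}(\OO^\vee(\phi))$ thus occurs in the character expansion of $\AZ(\Ind(\pi_L))$. Character expansions are additive, so it occurs for $\AZ(\pi)$, where $\pi$ is some constituent of $\Ind(\pi_L)$. By Theorem \ref{T:up} it is the only maximal orbit there.
\end{proof}

\subsection{A speculation}
For the three remaining orbits the weight in \eqref{E:d} is not of the form $\lambda_S$, and the discrete parameter does not factor through a proper Levi subgroup. Neither of our lower bound arguments reaches it. We have no proof of the following.

\begin{specu}
If $n$ is odd, then the conclusion of Theorem \ref{T:temp} holds for every unramified tempered parameter.
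\end{specu}

Our reason for excluding even $n$ is that $h/2$ is not integral in these three cases, whereas for odd $n$ it can be replaced modulo $n$ by the integral element $(n+1)h/2$. For even $n$, Conjecture \ref{C:main} (ii) may require members of the packet without Iwahori-fixed vectors.

\end{document}
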